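# A short proof of the large-time asymptotics for Temam's approximation of the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolese determined the large-time behaviour, in every $L^q$, of solutions of Temam's penalized Navier–Stokes system with integrable data. We give a short, self-contained proof. For weak solutions it rests on two consequences of the energy inequality: a Nash–Gronwall estimate and an induction on dyadic frequencies. No auxiliary strong solution, weak–strong uniqueness theorem or prior decay theorem is needed. The small-data case, in every dimension, follows from a single contraction. We also correct the sign and the kernel in the original formula for the profile.

## 1. Introduction

### 1.1 Setting

Fix $n\ge2$ and $\epsilon>0$. Temam's system [12] on $\mathbb R^n$ is
$$
\partial_tu=Lu-F(u,u),\qquad u(0)=u_0, \tag{1}
$$
where
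$$
L=\Delta+\epsilon^{-1}\nabla\operatorname{div},\qquad F(u,v)=u\cdot\nabla v+\tfrac12u\operatorname{div}v .
$$
Note that $|F(u,v)|\le C|u||\nabla v|$. The system is invariant under $u\mapsto Ru(Rx,R^2t)$. We write
$$
f=F(u,u),\qquad \gamma_q=\tfrac n2\bigl(1-\tfrac1q\bigr).
$$

Let $E_t$ be the heat kernel. The Fourier transform shows that $e^{tL}$ is convolution with the matrix
$$
M_t=E_tI+\int_t^{(1+1/\epsilon)t}\nabla^2E_r\,dr . \tag{2}
$$
Thus $M_1$ is a Schwartz function, $M_t=t^{-n/2}M_1(\cdot/\sqrt t)$ and $\int M_t=I$. Also $M_t*a=e^{t\Delta}a$ when $\operatorname{div}a=0$. Young's inequality gives
$$
\|\nabla^jM_t*a\|_q\le Ct^{-\frac j2-\frac n2(\frac1r-\frac1q)}\|a\|_r,\qquad 1\le r\le q\le\infty,\quad j=0,1. \tag{3}
$$

Let $u_0\in L^1\cap L^2$. A *weak solution* is a field $u\in L^\infty(0,\infty;L^2)$ with $\nabla u\in L^2(\mathbb R^n\times(0,\infty))$ that satisfies (1) against all test fields in $C_c^\infty(\mathbb R^n\times[0,\infty))$. Since $\|f\|_1\le C\|u\|_2\|\nabla u\|_2$, the function $f$ is integrable on every strip $\mathbb R^n\times(0,T)$. The Fourier transform in $x$ turns (1) into a linear ODE with forcing $-\hat f$, so
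$$
u(t)=M_t*u_0-\int_0^tM_{t-s}*f(s)\,ds . \tag{4}
$$
The right side belongs to $C([0,\infty);L^1)$, and we always use this representative of $u$.

Put $\mathcal E(w)=\|\nabla w\|_2^2+\epsilon^{-1}\|\operatorname{div}w\|_2^2$. Call a time $s$ *good* if
$$
\|u(t)\|_2^2+2\int_s^t\mathcal E(u)\le\|u(s)\|_2^2\qquad\text{for all }t\ge s. \tag{5}
$$
The *strong energy inequality* says that almost every $s$ is good. By Fatou's lemma, passing to the continuous representative preserves this property.

### 1.2 The theorem

**Theorem.** *Assume one of the following.*

**(A)** *$2\le n\le4$, $u_0\in L^1\cap L^2$, and $u$ is a weak solution satisfying the strong energy inequality.*

**(B)** *$n\ge2$, $n<p<2n$, and $u_0\in L^1\cap L^n$ is divergence-free, with $\|u_0\|_{\dot B^{-1+n/p}_{p,\infty}}\le\kappa$ for a small $\kappa=\kappa(n,p,\epsilon)>0$. This holds in particular if $\|u_0\|_n$ is small. The field $u$ is the global strong solution, that is, the unique solution of (4) in a small ball of Kato's space. (Existence and uniqueness are proved in §5.)*

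*Then:*

1. *$u$ is eventually strong. For some $T$, it is bounded and continuous from $[T,\infty)$ to $L^1\cap L^\infty$. In case (A) it is also bounded in $H^3\cap W^{1,\infty}$ for $t\ge T$. In case (B), $u\in C([0,\infty);L^n)$.*

2. *The limit $\lambda=\lim_{t\to\infty}\int u(x,t)\,dx$ exists in $\mathbb R^n$.*

3. *Uniformly for $1\le q\le\infty$,*
$$
\|u(t)-M_t\lambda\|_q=o(t^{-\gamma_q})\qquad(t\to\infty). \tag{6}
$$

4. *There are $c,c'>0$, depending only on $n$ and $\epsilon$, such that if $\lambda\ne0$, then for all large $t$ and all $1\le q\le\infty$,*
$$
c|\lambda|\,t^{-\gamma_q}\le\|u(t)\|_q\le c'|\lambda|\,t^{-\gamma_q}.
$$

This is Theorem 3.1 of Brandolese [4]. Two points in the printed version need correction.

*The profile.* In [4], formula (6) appears with $-E_t\lambda$ in place of $M_t\lambda$. If $\lambda=0$, the two statements coincide. If $\lambda\neq0$, which occurs by [4, §5], the printed one is false. Indeed, together with (6) it would give $M_1\lambda=-E_1\lambda$, and integration gives $\lambda=-\lambda$.

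Changing the sign is not enough. By (2), the Fourier transform of $M_1\lambda-E_1\lambda$ is
$$
-\xi\,(\xi\cdot\lambda)\int_1^{1+1/\epsilon}e^{-r|\xi|^2}dr,
$$
which vanishes identically only if $\lambda=0$. The argument in [4, §7] does reach the kernel $M_t$. It loses a sign when integrating (4), and then replaces $M_t$ by $E_t$, although the point mass $\lambda\delta_0$ is not divergence-free.

*Test fields.* The definition of weak solution in [4, §3] mentions only divergence-free test fields, which do not detect the term $\nabla\operatorname{div}u$. The proof there uses (4), so it concerns weak solutions as defined above.

### 1.3 Previous work and what is new

Weak solutions were constructed by Temam [12] and Rusin [11], and their $L^2$ decay was studied by Niche and Schonbek [10]. Adeyemo, Majdoub and Pal [1] recently obtained an $L^2$ profile for the three-dimensional system with an added biharmonic viscosity. They use Fourier splitting, and the added term makes their system globally well posed.

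To my knowledge, the only previous proof of the theorem is that of [4]. It has four components:

- a construction of strong solutions in Kato's space, followed by a bootstrap to further exponents;
- Kato's decay theorem for $L^r$ data, $1<r<n$, carried over from the Navier–Stokes equations and then extended to the endpoints;
- a weak–strong uniqueness theorem of Sohr–von Wahl type;
- a linear profile theorem, proved by a four-term decomposition with cases depending on $q$.

What is new here is the proof. The bootstrap, the decay theorem and weak–strong uniqueness all disappear. The profile theorem is replaced by one application of dominated convergence and one interpolation, which reduce everything to two estimates (§2). For weak solutions, both estimates follow directly from (4) and (5) (§§3–4). A fixed point is used only in case (B), where a solution must be constructed, and there it yields both estimates at once (§5).

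The proof also gives a little more. In (A), $u_0$ need not be divergence-free. Moreover, conclusion 2 and the case $q=1$ of (6) hold in *every* dimension for weak solutions satisfying the strong energy inequality, with no smallness or regularity assumption.

Several ideas have clear antecedents. Deriving decay from an $L^1$ bound is Nash's argument [9]. Rescaling and interpolation are standard in the study of diffusion profiles. Recursions for the energy of frequency tails were used by Barbato, Morandin and Romito [2, 3], high-frequency energy estimates by Ri [13], and barriers in Fourier space by Mattingly and Sinai [8]. The contraction in §5 is a weighted form of that of Kato [7] and Cannone [6]. No result of these papers is assumed, except Nash's inequality
$$
\|w\|_2^{1+2/n}\le C\|w\|_1^{2/n}\|\nabla w\|_2 . \tag{N}
$$
We also use the Gagliardo–Nirenberg inequality
$$
\|w\|_\infty\le C\|w\|_1^{\theta}\|\nabla w\|_p^{1-\theta},\qquad n<p\le\infty,\quad\theta=\frac{1-n/p}{n+1-n/p}>0 . \tag{GN}
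$$

## 2. Two estimates suffice

**Lemma 1.** *Let $u$ satisfy (4) with $u_0\in L^1$. Suppose that, for some $p\in(n,\infty]$ and $T>0$,*
$$
f\in L^1(\mathbb R^n\times(0,\infty)), \tag{H1}
$$
$$
\|\nabla u(t)\|_p\le Ct^{-\frac12-\gamma_p}\qquad(t\ge T). \tag{H2}
$$
*Then $u$ is bounded and continuous from $[T,\infty)$ to $L^1\cap L^\infty$, and conclusions 2–4 hold. Conclusion 2 and the case $q=1$ of (6) require only (H1).*

*Proof.* By (H1),
$$
\mu=u_0(y)\,dy\,\delta_0(ds)-f(y,s)\,dy\,ds
$$
is a finite vector measure on $\mathbb R^n\times[0,\infty)$. Integrating (4) shows that $\int u(t)\to\lambda:=\int d\mu$.

Put $U_t(x)=t^{n/2}u(\sqrt t\,x,t)$, and set $M_\tau=0$ for $\tau\le0$. By (4) and scaling,
$$
\|U_t-M_1\lambda\|_1\le\int\bigl\|M_{1-s/t}(\cdot-y/\sqrt t)-M_1\bigr\|_1\,d|\mu|(y,s).
$$
The integrand is at most $2\|M_1\|_1$ and tends to $0$ for each $(y,s)$. Hence $U_t\to M_1\lambda$ in $L^1$.

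By (H2), $\nabla U_t$ is bounded in $L^p$, so (GN) gives convergence in $L^\infty$. Since $\|w\|_q\le\max(\|w\|_1,\|w\|_\infty)$, we have convergence in $L^q$, uniformly in $q$. This is (6). Applying (GN) to $u(t)$ and to $u(t)-u(t')$ likewise transfers boundedness and continuity from $L^1$ to $L^\infty$ on $[T,\infty)$.

Finally, choose a ball $\Omega$ with $|\Omega|\ge1$ and $\int_{\Omega^c}|M_1|\le\frac12$. Since $\int M_1=I$,
$$
\tfrac12|\lambda|\le\Bigl|\int_\Omega M_1\lambda\Bigr|\le|\Omega|\,\|M_1\lambda\|_q\le C|\lambda|\qquad(1\le q\le\infty).
$$
As $\|U_t\|_q=t^{\gamma_q}\|u(t)\|_q$, conclusion 4 follows. ∎

## 3. The nonlinearity is integrable

**Lemma 2.** *Let $n\ge2$ and $u_0\in L^1\cap L^2$, and let $u$ be a weak solution satisfying the strong energy inequality. Then (H1) holds. Moreover, for every $t>0$ there is a good time $s\in(t/4,t/2)$ with*
$$
\|u(s)\|_2+\sqrt t\,\|\nabla u(s)\|_2\le Ct^{-n/4}, \tag{7}
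$$
*where $C$ may depend on $u$ but not on $t$.*

*Proof.* Put $m(t)=\|u(t)\|_1$ and $D(t)=\int_t^\infty\|\nabla u\|_2^2$. At good times $D\le\|u\|_2^2$. So (N) gives, for almost every $t$,
$$
D^{1/n}\|u\|_2\le Cm^{2/n}\|\nabla u\|_2 . \tag{8}
$$
Where $D>0$, define
$$
g=D^{-1/n}\|\nabla u\|_2^2=-\tfrac n{n-1}\bigl(D^{1-1/n}\bigr)'.
$$
Where $D=0$, we have $u=0$ almost everywhere, and we set $g=0$. Then $g\in L^1(0,\infty)$. By (8) and $2/n\le1$,
$$
\|f\|_1\le C\|u\|_2\|\nabla u\|_2\le Cg\,m^{2/n}\le Cg\,(1+m). \tag{9}
$$
Now (4) gives
$$
m(t)\le C\|u_0\|_1+C\int_0^tg\,(1+m).
$$
By Gronwall's lemma $m$ is bounded, and then (9) proves (H1).

Since $m$ is bounded, (8) and $D\le\|u\|_2^2$ give $D^{1+2/n}\le-CD'$. Hence $D(t)\le Ct^{-n/2}$. By averaging, some good $s\in(t/4,t/2)$ satisfies
$$
\|\nabla u(s)\|_2^2\le\tfrac4tD(t/4)\le Ct^{-1-n/2}.
$$
Then (N) gives $\|u(s)\|_2\le Ct^{-n/4}$. ∎

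## 4. The gradient bound

The energy above frequency $N$ can be estimated using only the energies above $N/2,N/4,\dots$ and the total energy. This allows us to prove regularity by induction on $N$, working directly with the weak solution.

**Lemma 3.** *Let $2\le n\le4$. There are $\delta_*,C>0$, depending only on $n$, with the following property. Let $v$ be a weak solution satisfying the strong energy inequality, for which $0$ is a good time. If $\|v(0)\|_{H^1}\le\delta\le\delta_*$, then*
$$
\|\nabla v(1)\|_\infty+\|v(1)\|_{H^3}\le C\delta .
$$

*Proof.* The letters $N,K$ range over $1,2,4,\dots$. Let $P_N$ be the sharp Fourier cutoff to $|\xi|\le N$, and put
$$
\ell=P_Nv,\qquad h=v-\ell,\qquad y_N=\|h\|_2^2,\qquad A_N=\int_{|\xi|\le N}|\hat v|\,d\xi .
$$

**Step 1: the energy inequality for $y_N$, $N\ge2$.** The operator $P_N$ maps $L^1$ to $L^2$. So $\partial_t\ell=L\ell-P_NF(v,v)$ lies in $L^1(0,1;L^2)$, and
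$$
\frac d{dt}\|\ell\|_2^2+2\mathcal E(\ell)=-\Pi,\qquad\Pi:=2\int F(v,v)\cdot\ell\,dx .
$$
Integrate this identity and subtract it from (5). By orthogonality, for good $s$ and $s\le t\le1$,
$$
y_N(t)+2\int_s^t\|\nabla h\|_2^2\le y_N(s)+\int_s^t\Pi .
$$

For almost every time, $v\in H^1$ and $\ell\in W^{1,\infty}$. We may therefore integrate the term containing $\operatorname{div}v$ by parts:
$$
\Pi=\int\bigl[(v\cdot\nabla v)\cdot\ell-(v\cdot\nabla\ell)\cdot v\bigr]
=\int\bigl[(v\cdot\nabla h)\cdot\ell-(v\cdot\nabla\ell)\cdot h\bigr].
$$
By Plancherel's theorem,
$$
|\Pi|\le C\iint_{|\eta|\le N<|\xi|}|\xi|\,|\hat v(\xi)|\,|\hat v(\eta)|\,|\hat v(\xi-\eta)|\,d\eta\,d\xi .
$$
Of the two vectors $\eta$ and $\xi-\eta$, the shorter has length at most $N$, and the longer has length greater than $N/2$. The convolution inequality $L^1*L^2\subset L^2$ thus gives
$$
|\Pi|\le CA_N\,y_{N/2}^{1/2}\,\|\nabla h\|_2\le\|\nabla h\|_2^2+CA_N^2\,y_{N/2}.
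$$
Since $\|\nabla h\|_2^2\ge N^2y_N$, we obtain
$$
y_N(t)+N^2\int_s^ty_N\le y_N(s)+C\int_s^tA_N^2\,y_{N/2}. \tag{10}
$$

**Step 2: induction.** We claim that, for $0\le t\le1$,
$$
y_N(t)\le Y_N(t):=2\delta^2N^{-2}\bigl(1+N^2t/6\bigr)^{-3}. \tag{11}
$$
The barrier satisfies
$$
y_N(0)\le Y_N(0),\qquad Y_N'+N^2Y_N\ge\tfrac12N^2Y_N,\qquad Y_{N/2}\le256\,Y_N .
$$
For $N=1$, the claim follows from $\|v(t)\|_2\le\delta$ and $(7/6)^3<2$.

Let $N\ge2$, and assume the claim for all $K\le N/2$. By Cauchy–Schwarz and $n\le4$,
$$
\int_{K<|\xi|\le2K}|\hat v|\le CK^{n/2}y_K^{1/2}\le CK^2y_K^{1/2}. \tag{12}
$$
Hence $A_N\le C\delta+C\delta\sum_{K\le N/2}K\le C\delta N$. The last integrand in (10), with its constant, is then at most $C_1\delta^2N^2Y_N$, where $C_1$ depends only on $n$. Choose $\delta_*$ so that $C_1\delta_*^2\le\frac12$. The integrand is now at most $Y_N'+N^2Y_N$. So the bounded function $z=y_N-Y_N$ satisfies
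$$
z(t)+N^2\int_s^tz\le z(s)\qquad(s\text{ good},\ s\le t\le1).
$$

Fix $t$. The set of good $s\le t$ with $z(s)\le0$ contains $0$. Let $\sigma$ be its supremum, so that $z>0$ almost everywhere on $(\sigma,t)$. Letting $s\to\sigma$ within that set gives
$$
z(t)\le-N^2\int_\sigma^tz\le0 .
$$
This proves (11).

**Step 3: summation.** By (11), $y_N(1)^{1/2}\le C\delta N^{-4}$. Summing over dyadic shells and using (12),
$$
\|\nabla v(1)\|_\infty+\|v(1)\|_{H^3}\le C\delta+C\sum_NN^3y_N(1)^{1/2}\le C\delta .\qquad∎
$$

**Proof of the theorem in case (A).** Lemma 2 gives (H1). Given $t$, take the good time $s$ from (7), and put
$$
R=\sqrt{t-s},\qquad v(x,\tau)=R\,u(Rx,s+R^2\tau).
$$
Then $v$ is a weak solution satisfying the strong energy inequality, and $0$ is good for $v$. Since $t/2\le R^2\le t$, estimate (7) gives $\|v(0)\|_{H^1}\le CR^{1-n}$. This tends to $0$, so Lemma 3 applies for all large $t$, with $\delta=CR^{1-n}$. Scaling back,
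$$
\|\nabla u(t)\|_\infty\le Ct^{-\frac{n+1}2},\qquad\|\nabla^ku(t)\|_2\le Ct^{-\frac n4-\frac k2}\quad(0\le k\le3).
$$
The first bound is (H2) with $p=\infty$. These bounds and Lemma 1 give all four conclusions. ∎

## 5. Small data in any dimension

**Proof of the theorem in case (B).** Put $\alpha=\frac12-\frac n{2p}\in(0,\frac14)$ and $\gamma=\gamma_p>\alpha$. We use the standard equivalent norm [5, Ch. 2]
$$
\|a\|_{\dot B^{-1+n/p}_{p,\infty}}=\sup_{t>0}t^\alpha\|e^{t\Delta}a\|_p ,
$$
which is at most $C\|a\|_n$ by Young's inequality. Define
$$
[u]_t=\|u(t)\|_p+\sqrt t\,\|\nabla u(t)\|_p,\qquad\omega(t)=\max(t^\alpha,t^\gamma).
$$
Let $X$ (Kato's space) and $Z\subset X$ be the Banach spaces of measurable fields with norms
$$
\|u\|_X=\sup_{t>0}t^\alpha[u]_t,\qquad\|u\|_Z=\sup_{t>0}\bigl(\|u(t)\|_1+\omega(t)[u]_t\bigr).
$$

The scaling of (1) preserves the Besov norm, the $X$ norm, and the validity of (H1) and (H2). It multiplies $\|u_0\|_1$ by $R^{1-n}$. *We may therefore assume that $\|u_0\|_1\le\kappa$ as well.* Then (3) and the bound $[e^{t\Delta}u_0]_t\le C\|e^{t\Delta/2}u_0\|_p$ give
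$$
\|e^{t\Delta}u_0\|_Z\le C\kappa .
$$
Equation (4) reads $u=e^{t\Delta}u_0-B(u,u)$, where
$$
B(u,v)(t)=\int_0^tM_{t-s}*F(u,v)(s)\,ds .
$$

We show that $B$ is bounded on $Z$. Let $\|u\|_Z,\|v\|_Z\le1$, and put $p'=p/(p-1)<2$. Hölder's inequality gives $\|u\|_{p'}\le\|u\|_1^{2-p'}\|u\|_p^{p'-1}$, and hence
$$
\|F(u,v)(s)\|_1\le Cs^{-1/2}\omega(s)^{-p'},\qquad\|F(u,v)(s)\|_{p/2}\le Cs^{-1/2}\omega(s)^{-2}. \tag{13}
$$
The first bound is integrable on $(0,\infty)$, because $\alpha p'<\frac12$ and $\gamma p'=\frac n2>\frac12$. So $\|B(u,v)(t)\|_1\le C$.

The second bound, with (3) for $(r,q)=(p/2,p)$, gives
$$
[B(u,v)]_t\le C\sqrt t\int_0^t(t-s)^{\alpha-1}s^{-\frac12-2\alpha}\,ds=Ct^{-\alpha}. \tag{14}
$$
For $t\ge1$, use instead the first bound of (13) on $(0,t/2)$ and the second on $(t/2,t)$:
$$
[B(u,v)]_t\le Ct^{-\gamma}+Ct^{-2\gamma}\int_{t/2}^t(t-s)^{\alpha-1}ds\le Ct^{-\gamma}.
$$
Thus $\|B(u,v)\|_Z\le C\|u\|_Z\|v\|_Z$.

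For small $\kappa$, the contraction principle gives a solution with $\|u\|_Z\le C\kappa$. It satisfies (H1) by (13), and (H2) for every $T>0$ by the definition of $Z$. So Lemma 1 applies.

It remains to check uniqueness and continuity at $t=0$. Estimate (14) uses only the $X$ norms, so $\|B(u,v)\|_X\le C_0\|u\|_X\|v\|_X$. For small $\kappa$, our solution lies in the ball $\|u\|_X\le1/(4C_0)$. Any other solution $\tilde u$ in that ball satisfies $\|u-\tilde u\|_X\le\frac12\|u-\tilde u\|_X$, and so equals $u$. Thus $u$ is the strong solution considered in [4].

Let $X_t$ denote the $X$ norm restricted to times in $(0,t)$. The same estimate gives $\|u\|_{X_t}\le2\|e^{s\Delta}u_0\|_{X_t}$. This tends to $0$ as $t\to0$, by density of $C_c^\infty$ in $L^n$. Now (3) for $(r,q)=(p/2,n)$ yields
$$
\|B(u,u)(t)\|_n\le C\|u\|_{X_t}^2\int_0^t(t-s)^{2\alpha-\frac12}s^{-\frac12-2\alpha}ds=C\|u\|_{X_t}^2\longrightarrow0 .
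$$
Together with Lemma 1, this gives $u\in C([0,\infty);L^n)$. ∎
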